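# Braided zestings are classified by quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all braided zestings of a braided fusion category, for an arbitrary grading, by quadratic forms on explicit finite abelian groups. This replaces the cohomological obstruction theory of Delaney, Galindo, Plavnik, Rowell and Zhang by explicit scalar equations. We determine exactly when twist and ribbon zestings exist, answering a question of those authors. For a non-degenerate category we show that every zesting is obtained by stacking with a pointed category and condensing, and we compute its Müger center, Witt class and central charge.

## 1. Introduction

Let $\mathcal B=\bigoplus_{a\in A}\mathcal B_a$ be a braided fusion category, faithfully graded by a finite abelian group $A$. A braided zesting $(\lambda,\nu,t,\mathbf j)$ changes the tensor product by invertible objects $\lambda_{a,b}\in\mathcal B_0$, the associator by $\nu$, and the braiding by $t$ and $\mathbf j$.

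### Previous results

* Delaney, Galindo, Plavnik, Rowell and Zhang [1, Theorem 4.15] decide whether $(\lambda,\nu)$ extends to a braided zesting through a sequence of cohomological obstructions. They evaluate these for certain cyclic gradings with $\mathbf j=1$. They leave open whether twist and ribbon zestings always exist [1, Remark 5.3].
* For $\mathbf j=1$, which forces $\lambda$ to centralize $\mathcal B_0$, Davydov and Nikshych [2, §§8.6–8.7] give a single obstruction in $H^5(K(A,2),\Bbbk^\times)$ and a parametrization. They also describe the quasi-trivial extensions. Nikshych [3] computes the kernel of this obstruction for minimal extensions of pointed symmetric categories.
* Galindo, Mora and Rowell [4] treat modular categories with the universal grading, and work out the Verlinde categories.
* In [5], zestings with values in a symmetric pointed subcategory are related to condensed fiber products. The braided results there assume that $\mathcal B$ is non-degenerate, that $\mathbf j=1$, and that this subcategory induces the grading.
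* Zesting multiplies link invariants by a correction factor [6]. For the universal grading, Delaney and McPhail-Snyder [7] identify this factor, up to sign, as a rack cocycle invariant computable in polynomial time. In that case they also show that twist zestings exist, and reduce the ribbon condition to a sign condition. They leave other gradings open.

### New results

We impose no condition on the grading, on $\lambda$ or on $\mathbf j$.

1. Braided zestings, up to equivalence of zesting data, are in canonical bijection with certain quadratic forms (Theorem 1). The inverse map is explicit.
2. We decide in closed form which cocycles admit a braided zesting, and count the zestings (Theorem 2). We also decide in closed form which associative zestings extend, which is the problem of [1, Theorem 4.15] (Theorem 3).
3. We give necessary and sufficient conditions for twist and ribbon zestings to exist, and show that both can fail. We express the correction factor for links through the linking matrix (Theorem 7 and §8).
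4. If $\mathcal B$ is non-degenerate, every zesting is a condensation of the product of $\mathcal B$ with an explicit pointed category of rank $|A|^2$. This determines its Müger center and Witt class (Theorem 8).

For $\mathbf j=1$, parts of items 1, 2 and 4 overlap with [2–5]. For the universal grading, the existence of twists and the sign condition in item 3 are in [7].

Two ideas are borrowed. Testing zesting data on a pointed category comes from [5]. Building cocycles from a bilinear form on a free cover follows Quinn and Braunling [11].

## 2. Setting

The field $\Bbbk$ is algebraically closed of characteristic zero, and $\mathcal B$ is strict with braiding $\beta$. Grading groups and groups of invertible objects are written additively.

A *quadratic form* is a function $Q$ to $\Bbbk^\times$ such that $Q(-w)=Q(w)$ and $\langle w,w'\rangle=Q(w+w')/(Q(w)Q(w'))$ is a bicharacter. We write $\mathcal C(W,Q)$ for the pointed braided category of a quadratic form $Q$ on $W$.

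We use the following notation.

* $U$ is the universal grading group, and $|X|\in U$ is the degree of $X$. Thus $\operatorname{Aut}_\otimes(\mathrm{Id}_{\mathcal B})=\widehat U$.
* $\pi:U\to A$ defines the given grading, and $K=\ker\pi$.
* $G=\operatorname{Inv}(\mathcal B)$ and $S=\operatorname{Inv}(\mathcal B_0)$. The fusion subcategory generated by $S$ is $\mathcal S$.
* $\partial:G\to U$ is the degree map, so $\partial S\subset K$.
* $q(x)=\beta_{x,x}$ is the quadratic form on $G$.
* $\chi:G\times U\to\Bbbk^\times$ is the bicharacter with $\beta_{x,X}\beta_{X,x}=\chi(x,|X|)$.

The bicharacter of $q$ is $\chi(x,\partial y)=\chi(y,\partial x)$. In particular $\chi(x,\partial x)=q(x)^2$.

### Zestings

We recall [1, Definitions 3.2 and 4.1]. A *braided zesting* $\zeta=(\lambda,\nu,t,\mathbf j)$ consists of invertible objects $\lambda_{a,b}\in\mathcal S$, characters $\mathbf j_a\in\widehat U$, and isomorphisms
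$$\nu_{a,b,c}:\lambda_{a,b}\otimes\lambda_{a+b,c}\to\lambda_{b,c}\otimes\lambda_{a,b+c},\qquad t_{a,b}:\lambda_{a,b}\to\lambda_{b,a}.$$
All of these are normalized, meaning trivial when an index is $0$. Let $\ell(a,b)\in S$ be the class of $\lambda_{a,b}$. The axioms are
$$(\nu_{b,c,d}\otimes1)(1\otimes\nu_{a,b+c,d})(\nu_{a,b,c}\otimes1)=(1\otimes\nu_{a,b,c+d})(\beta^{-1}_{\lambda_{c,d},\lambda_{a,b}}\otimes1)(1\otimes\nu_{a+b,c,d}),\tag{Z1}$$
$$\mathbf j_a(\partial\ell(b,c))\;\nu_{b,c,a}(1\otimes t_{a,b+c})\nu_{a,b,c}=(t_{a,c}\otimes1)\nu_{b,a,c}(t_{a,b}\otimes1),\tag{Z2}$$
and, for all $v\in\pi^{-1}(c)$,
$$\frac{\chi(\ell(a,b),v)\,\mathbf j_{a+b}(v)}{\mathbf j_a(v)\,\mathbf j_b(v)}\;\nu^{-1}_{c,a,b}(1\otimes t_{a+b,c})\nu^{-1}_{a,b,c}=(t_{a,c}\otimes1)\nu^{-1}_{a,c,b}(t_{b,c}\otimes1).\tag{Z3}$$
The case $c=0$ of (Z3) is condition (BZ1) of [1]. A pair $(\lambda,\nu)$ satisfying (Z1) is an *associative zesting*.

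By [1, Proposition 4.4], $\zeta$ defines a braided fusion category $\mathcal B^\zeta$. For $X\in\mathcal B_a$, $Y\in\mathcal B_b$, $Z\in\mathcal B_c$, its product and braiding are
$$X\odot Y=X\otimes Y\otimes\lambda_{a,b},\qquad \beta^\zeta_{X,Y}=\mathbf j_a(|Y|)\,\beta_{X,Y}\otimes t_{a,b}.$$
Its associator is $\beta^{-1}_{Z,\lambda_{a,b}}$ followed by $\nu_{a,b,c}$.

Two zestings are *equivalent* if some normalized family of isomorphisms $\lambda_{a,b}\to\lambda'_{a,b}$ makes the identity functor a braided equivalence. For fixed $(\lambda,\nu)$ this is [1, Definition 4.6(ii)]. Transporting $\nu$ and $t$ along any such family gives an equivalent zesting. As in [1], inequivalent zestings may give abstractly equivalent categories.

### The Eilenberg–Mac Lane theorem

For any abelian group, $(\omega,c)\mapsto c(x,x)$ identifies abelian 3-cocycles modulo coboundaries with quadratic forms [8].

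We need one consequence. Let $R$ be free abelian of finite rank, $\phi:R\to S$ a homomorphism, and $\sigma$ a bicharacter on $R$ with $\sigma(r,r)=q(\phi r)$. Then $(1,\sigma)$ is cohomologous to the pullback of the abelian cocycle of $\mathcal S$. Hence $\phi$ lifts to a strictly unital monoidal functor $\Phi:R\to\mathcal S$ with
$$\beta_{\Phi r,\Phi r'}=\sigma(r,r')\,\mathrm{can}.\tag{2.1}$$
Here $\mathrm{can}$ is the unique isomorphism $\bigotimes\Phi r_i\to\bigotimes\Phi r'_i$ built from the monoidal structure of $\Phi$ when $\sum r_i=\sum r_i'$. These isomorphisms are closed under composition and tensor product.

## 3. The classification

Let $\ell:A\times A\to S$ be a normalized symmetric 2-cocycle. Let $W=W_\ell$ be the set $U\times S$ with addition
$$(u,s)+(v,s')=(u+v,\;s+s'+\ell(\pi u,\pi v)).$$
Define homomorphisms $p:W\to U$ and $\Delta:S\to W$ by
$$p(u,s)=u,\qquad\Delta s=(-\partial s,s).$$
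Identify $k\in K$ with $(k,0)$. The kernel of $\pi p:W\to A$ is then $K\oplus\Delta S$.

Call a quadratic form $Q$ on $W$ *admissible* if
$$Q(k)=1,\qquad Q(w+\Delta s)=Q(w)\,\chi(s,pw)\,q(s)^{-1}\qquad(k\in K,\ w\in W,\ s\in S).\tag{3.1}$$

For a braided zesting $\zeta$, the map $t_{a,a}$ is a scalar. Put
$$\tau(u)=\mathbf j_{\pi u}(u)\,t_{\pi u,\pi u},\qquad Q_\zeta(u,s)=\tau(u+\partial s)\,\chi(s,u)\,q(s).$$

**Theorem 1.** *The map $\zeta\mapsto(\ell,Q_\zeta)$ is a bijection from equivalence classes of braided zestings of $\mathcal B$ to pairs consisting of a normalized symmetric 2-cocycle $\ell:A\times A\to S$ and an admissible quadratic form on $W_\ell$.*

*Proof.* **Step 1: the map is well defined.** The existence of $\nu$ and $t$ makes $\ell$ a symmetric cocycle. Since $\beta^\zeta_{X,X}=\tau(|X|)\,\beta_{X,X}\otimes1$, equivalent zestings have the same $\tau$. Condition (3.1) for $Q_\zeta$ follows directly from its definition. It remains to show that $Q_\zeta$ is quadratic.

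Let $\mathcal P$ be the monoidal category $\mathrm{Vec}_U\boxtimes\mathcal S$, with braiding
$$\beta_{(u,s),(v,s')}=\chi(s,v)\,\beta_{s,s'}.$$
Grade it by $U$ through $\deg(u,s)=u+\partial s$. It contains $\mathcal S$ as the objects $(0,s)$. The double braiding of $(0,s')$ with $(u,s)$ is $\chi(s',\deg(u,s))$.

The axioms (Z1)–(Z3) involve only $\mathcal S$, the degrees and these double braidings. So $\zeta$ is also a braided zesting of $\mathcal P$. The category $\mathcal P^\zeta$ is pointed with group $W$, and the self-braiding of $(u,s)$ in it is $Q_\zeta(u,s)$. Hence $Q_\zeta$ is quadratic, and
$$\mathcal P^\zeta\simeq\mathcal C(W,Q_\zeta).\tag{3.2}$$

**Step 2: injectivity.** Suppose $\zeta$ and $\zeta'$ have the same $\ell$ and $\tau$. After transport, $\lambda=\lambda'$. For $k\in K$ and $\pi u=a$ we have
$$\mathbf j_a(k)=\tau(u+k)/\tau(u)=\langle(u,0),k\rangle.\tag{3.3}$$
So $\mathbf j'_a/\mathbf j_a$ is a character of $A$. Multiply $t'_{a,b}$ by $(\mathbf j'_a/\mathbf j_a)(b)$ and replace $\mathbf j'$ by $\mathbf j$. This preserves the axioms and the braiding.

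Dividing the axioms for $\zeta'$ by those for $\zeta$ now shows that $(\nu'/\nu,\,t'/t)$ is an abelian 3-cocycle on $A$. Its quadratic form is $\tau'/\tau=1$. It is therefore the coboundary of a normalized 2-cochain, which gives the equivalence.

**Step 3: surjectivity.** Let $Q$ be admissible. Let $E$ be the extension of $A$ by $S$ defined by $\ell$, so that $W=U\times_AE$.

Let $F$ be free abelian on symbols $\tilde a$ for $a\in A\setminus0$, and put $\tilde0=0$. Let $R=\ker(F\to A)$ and
$$\rho_{a,b}=\tilde a+\tilde b-\widetilde{a+b}\in R.$$
The homomorphism $F\to E$, $\tilde a\mapsto(a,0)$, restricts to a map $\phi:R\to S$ with $\phi\rho_{a,b}=\ell(a,b)$.

Pull $Q$ back to a form $\tilde Q$ on $\tilde U=U\times_AF\cong K\oplus F$. It is trivial on $K$, and every quadratic form on $F$ is the diagonal of a bicharacter. So there is a bicharacter $B$ on $F\times\tilde U$ with $\tilde Q(u,x)=B(x,(u,x))$.

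Since $F$ is free and $\Bbbk^\times$ is divisible, $B$ extends to $F\times(U\oplus F)$. Write
$$B(x,(u,y))=J(x,u)\,T(x,y),$$
and define a bicharacter on $R\times F$ by
$$h(r,x)=J(x,\partial\phi r)^{-1}\,T(x,r).\tag{3.4}$$
The element $(-\partial\phi r,r)\in\tilde U$ maps to $\Delta\phi r$. Thus (3.1) gives
$$h(r,r)=q(\phi r)^{-1},\qquad h(r,x)\,J(r,v)\,T(r,x)=\chi(\phi r,v)\quad\text{for }(v,x)\in\tilde U.\tag{3.5}$$

Choose $\Phi$ as in (2.1), with $\sigma(r,r')=h(r',r)^{-1}$. Set
$$\lambda_{a,b}=\Phi(\rho_{a,b}),\quad \nu_{a,b,c}=h(\rho_{a,b},\tilde c)\,\mathrm{can},\quad t_{a,b}=T(\tilde a,\tilde b)\,\mathrm{id},\quad \mathbf j_a=J(\tilde a,-).$$
These data are normalized. After cancelling common factors, the three axioms become
$$h(\rho_{b,c}+\rho_{a,b+c},\tilde d)\,h(\rho_{a,b},\tilde c)=h(\rho_{a,b},\widetilde{c+d}+\rho_{c,d})\,h(\rho_{a+b,c},\tilde d),$$
$$J(\tilde a,\partial\phi\rho_{b,c})\,h(\rho_{b,c},\tilde a)=T(\tilde a,\rho_{b,c}),$$
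$$\chi(\phi\rho_{a,b},v)=h(\rho_{a,b},\tilde c)\,J(\rho_{a,b},v)\,T(\rho_{a,b},\tilde c).$$
The first follows from the cocycle identity for $\rho$. The second is (3.4), and the third is (3.5).

So we have a braided zesting $\zeta$. For $\pi u=a$ it satisfies $Q_\zeta(u,0)=J(\tilde a,u)T(\tilde a,\tilde a)=Q(u,0)$. Both forms are admissible and $(u,s)=(u+\partial s,0)+\Delta s$, so $Q_\zeta=Q$. ∎

## 4. Which cocycles admit a braided zesting

Write $A=\bigoplus_{i=1}^r\langle a_i\rangle$, where $a_i$ has order $n_i$ and $1<n_1\mid n_2\mid\dots\mid n_r$. Choose $u_i\in\pi^{-1}(a_i)$.

Fix a normalized symmetric cocycle $\ell$. For $a\in A$ of order $n$, put $s[a]=\sum_{m=0}^{n-1}\ell(ma,a)$. Define
$$s_i=s[a_i]\in S,\qquad k_i=n_iu_i+\partial s_i\in K,\qquad e_{ij}=n_j/n_i\quad(i<j).$$
The $s_i$ are the coordinates of $[\ell]$ in $\operatorname{Ext}(A,S)=\bigoplus_iS/n_iS$.

**Theorem 2.** *A braided zesting with cocycle $\ell$ exists if and only if there are characters $\psi_1,\dots,\psi_r$ of $K$ such that*
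$$\psi_i^{\,n_i}=\chi(s_i,-)|_K\quad\text{for all }i,\tag{C1}$$
$$\big(\psi_j(k_i)\chi(s_i,u_j)\big)^{e_{ij}}=\psi_i(k_j)\chi(s_j,u_i)\quad\text{for }i<j,\tag{C2}$$
$$\psi_i(k_i)^{n_i/2}=q(s_i)\chi(s_i,u_i)^{n_i/2}\quad\text{for }n_i\text{ even}.\tag{C3}$$
*For each solution, the number of equivalence classes with cocycle $\ell$ and $\mathbf j_{a_i}|_K=\psi_i$ is exactly*
$$\prod_i n_i\gcd(2,n_i)\prod_{i<j}n_i.$$

For the universal grading we have $K=0$, and the whole criterion is
$$\chi(s_i,a_j)^{e_{ij}}=\chi(s_j,a_i)\quad(i<j),\qquad q(s_i)\chi(s_i,a_i)^{n_i/2}=1\quad(n_i\text{ even}).$$

*Proof.* Let $w_i=(u_i,0)$. Then $n_iw_i=k_i+\Delta s_i$. So the map
$$K\oplus S\oplus\mathbb Z^r\to W,\qquad(k,s,m)\mapsto k+\Delta s+\textstyle\sum m_iw_i$$
is onto, with kernel generated by the elements $\varrho_i=(-k_i,-s_i,n_i\mathbf e_i)$.

An admissible form $Q$ pulls back to
$$Q'(k,s,m)=q(s)^{-1}\,\chi\big(s,\,k+\textstyle\sum m_iu_i\big)\prod_i\psi_i(k)^{m_i}z_i^{m_i^2}\prod_{i<j}z_{ij}^{m_im_j},$$
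where $z_i=Q(w_i)$, $z_{ij}=\langle w_i,w_j\rangle$ and $\psi_i=\langle w_i,-\rangle|_K$. By (3.3), $\psi_i=\mathbf j_{a_i}|_K$.

Conversely, $Q'$ is a quadratic form for any choice of these parameters, and it is admissible whenever it descends to $W$. It descends exactly when each $\varrho_i$ is orthogonal to everything and $Q'(0,0,n_i\mathbf e_i)=Q'(k_i,s_i,0)$.

The pairing of $\varrho_i$ with $s\in S$ is $\chi(s,n_iu_i-k_i+\partial s_i)=1$. Orthogonality to $K$ is (C1). With $z_{ji}=z_{ij}$ and $z_{ii}=z_i^2$, the remaining conditions are
$$z_{ij}^{\,n_i}=y_{ij}:=\psi_j(k_i)\chi(s_i,u_j)\quad\text{for all }i,j,\tag{4.1}$$
$$z_i^{\,n_i^2}=C_i:=q(s_i)^{-1}\chi(s_i,k_i)=q(s_i)\chi(s_i,u_i)^{n_i}.\tag{4.2}$$

For $i<j$, the two equations for $z_{ij}$ are solvable if and only if $y_{ij}^{e_{ij}}=y_{ji}$. This is (C2), and there are then $n_i$ solutions.

If $n_i$ is even, the two equations for $z_i$ are solvable if and only if $y_{ii}^{n_i/2}=C_i$. This is (C3), and there are then $2n_i$ solutions.

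If $n_i$ is odd, note that (C1) gives $y_{ii}^{n_i}=C_i^2$. The two equations are then equivalent to $z_i^{n_i}=C_i\,y_{ii}^{(1-n_i)/2}$, which has $n_i$ solutions. Now apply Theorem 1. ∎

## 5. Which associative zestings extend

Let $(\lambda,\nu)$ be an associative zesting. It can extend only if $\ell$ is symmetric, so assume this. After transport we may assume $\lambda_{a,b}=\lambda_{b,a}$.

Then $\nu_{a,ma,a}$ and the two composites below are automorphisms of invertible objects, hence scalars. For $a$ of order $n$, put
$$\nu[a]=\prod_{m=0}^{n-1}\nu_{a,ma,a},\qquad \operatorname{Alt}\nu(a,b,c)=\frac{\nu_{c,a,b}\,\nu_{b,c,a}\,\nu_{a,b,c}}{\nu_{c,b,a}\,\nu_{a,c,b}\,\nu_{b,a,c}}.$$
For $i<j$ write $\ell_{ij}=\ell(a_i,a_j)$, and define
$$\nu_i=\nu[a_i],\qquad \nu_{ij}=\frac{\nu[a_i+a_j]}{\nu_i^{e_{ij}}\;\nu_j\;q(\ell_{ij})^{n_j}\,\chi(\ell_{ij},\partial s[a_i+a_j])}.$$

**Theorem 3.** *The pair $(\lambda,\nu)$ extends to a braided zesting if and only if both of the following hold.*

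1. *$\operatorname{Alt}\nu=1$, and $\nu_i^{n_i}q(s_i)=1$ for all $i$.*
2. *There are characters $\psi_i$ of $K$ satisfying (C1) and*
$$\psi_i(k_i)=\frac{\chi(s_i,u_i)}{\nu_i^2}\quad\text{for all }i,$$
$$\psi_i(k_j)=\frac{\chi(s_i,u_j)^{e_{ij}}}{\nu_{ij}},\qquad\psi_j(k_i)^{e_{ij}}=\frac{\chi(s_j,u_i)}{\nu_{ij}}\quad\text{for }i<j.$$

**Lemma 4.** *Let $\omega\in Z^3(A,\Bbbk^\times)$ be normalized. If $\operatorname{Alt}\omega=1$, all $\omega[a_i]=1$, and $\omega[a_i+a_j]=1$ for $i<j$, then $\omega$ is a coboundary.*

*Proof.* These quantities are multiplicative in $\omega$ and trivial on coboundaries. Let $\xi_i$ be a primitive $n_i$-th root of unity, and let $0\le a^{(i)}<n_i$ be the coordinates of $a$. Consider the standard cocycles [12]
$$\omega_{ij}(a,b,c)=\xi_i^{a^{(i)}\lfloor(b^{(j)}+c^{(j)})/n_j\rfloor}\ \ (i\le j),\qquad\omega_{ijk}(a,b,c)=\xi_i^{a^{(i)}b^{(j)}c^{(k)}}\ \ (i<j<k).$$
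Take a product of their powers, with exponents modulo $n_i$, whose invariants are trivial.

Since $\operatorname{Alt}\omega_{ij}=1$, evaluating $\operatorname{Alt}$ at $(a_i,a_j,a_k)$ shows that the exponent of $\omega_{ijk}$ is zero. For $a$ of order $n$ we have $\omega_{ij}[a]=\xi_i^{a^{(i)}a^{(j)}n/n_j}$. Evaluating at the $a_i$, and then at the $a_i+a_j$, shows that the other exponents vanish.

The number of such products is $\prod_{i\le j}n_i\prod_{i<j<k}n_i$, which equals $|H^3(A,\Bbbk^\times)|$ by the Künneth formula. So they represent all classes, and the invariants separate them. ∎

*Proof of Theorem 3.* Suppose $(\lambda,\nu,t,\mathbf j)$ is a braided zesting with form $Q$. The $t_{a,b}$ are now scalars.

Axiom (Z2) at $(a,b,c)$ and at $(a,c,b)$ gives
$$\nu_{b,c,a}\nu_{a,b,c}=y\,\nu_{b,a,c},\qquad\nu_{c,b,a}\nu_{a,c,b}=y\,\nu_{c,a,b}$$
with the same scalar $y$. Hence $\operatorname{Alt}\nu=1$.

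Axiom (Z2) at $(a,ma,a)$ gives
$$\mathbf j_a(\partial\ell(ma,a))\;t_{a,(m+1)a}\;\nu_{a,ma,a}=t_{a,a}\,t_{a,ma}.$$
Multiplying over $m$ gives $\nu[a]=t_{a,a}^n/\mathbf j_a(\partial s[a])$.

For $w\in W$ with $nw=k+\Delta s$, put $\Theta_n(w)=Q(w)^n\langle w,k\rangle^{-1}$. When $w=(u,0)$ and $\pi u=a$, we have $s=s[a]$ and $k=nu+\partial s[a]$. So (3.3) gives $\nu[a]=\Theta_n(u,0)$. Also, (3.1) gives
$$\Theta_n(w+\Delta s')=\Theta_n(w)\,q(s')^{-n}\chi(s',\partial s)^{-1}.$$
Since $w_i+w_j=(u_i+u_j+\partial\ell_{ij},0)+\Delta\ell_{ij}$, it follows that $\Theta_{n_j}(w_i+w_j)=\nu_i^{e_{ij}}\nu_j\nu_{ij}$.

The $K$-component of $n_j(w_i+w_j)$ is $e_{ij}k_i+k_j$. In the parameters of §4 we therefore obtain
$$\nu_i=\frac{z_i^{n_i}}{\psi_i(k_i)},\qquad\nu_{ij}=\frac{z_{ij}^{n_j}}{\psi_i(k_j)\,\psi_j(k_i)^{e_{ij}}}.\tag{5.1}$$
Substituting (5.1) into (4.1) and (4.2), and using (C1), gives the remaining conditions of the theorem.

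Conversely, assume the conditions. Choose $z_i$ with $z_i^{n_i}=\nu_i\psi_i(k_i)$. For $i<j$ choose $z_{ij}$ with $z_{ij}^{n_i}=y_{ij}$. The conditions then give (4.1), (4.2) and (5.1).

These parameters define an admissible form. By Theorem 1 and transport, it comes from a braided zesting $(\lambda,\nu',t,\mathbf j)$ with the given $\lambda$. By the first part of the proof, $\operatorname{Alt}\nu'=1$, $\nu'_i=\nu_i$ and $\nu'_{ij}=\nu_{ij}$.

By (Z1), $\nu/\nu'$ is a 3-cocycle, and by Lemma 4 it is a coboundary. Transport along a normalized scalar 2-cochain therefore turns $\nu'$ into $\nu$. ∎

## 6. Fiber products, twists and link invariants

Fix a braided zesting $\zeta$, with associated $(W,Q)$ and $\tau$. Let
$$\mathcal F\subset\mathcal B\boxtimes\mathcal C(W,Q)$$
be the fusion subcategory whose simple objects are the $X\boxtimes w$ with $|X|=pw$.

**Proposition 5.** *There is a braided tensor functor $\Pi:\mathcal F\to\mathcal B^\zeta$ with $\Pi(X\boxtimes(u,s))=X\otimes s$.*

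*Proof.* Let $\mathcal F_0\subset\mathcal B\boxtimes\mathcal P$ be spanned by the same objects. Define $\Pi:\mathcal F_0\to\mathcal B$ by the same formula, with tensor structure
$$1\otimes\beta^{-1}_{Y,s}\otimes1:\ X\otimes s\otimes Y\otimes s'\to X\otimes Y\otimes s\otimes s'.$$
It is monoidal by the hexagon axioms. It is braided because $\beta_{s,Y}=\chi(s,|Y|)\beta_{Y,s}^{-1}$, and so
$$(1\otimes\beta^{-1}_{X,s'}\otimes1)\,\beta_{X\otimes s,Y\otimes s'}=\chi(s,|Y|)\,(\beta_{X,Y}\otimes\beta_{s,s'})(1\otimes\beta^{-1}_{Y,s}\otimes1).$$

Grade $\mathcal F_0$ by the degree of its $\mathcal P$-factor. Then $\Pi$ preserves degrees and is the identity on $\mathbf 1\boxtimes\mathcal S$. The zested constraints are built from the braiding, morphisms of $\mathcal S$, and scalars depending on degrees. Hence $\Pi$ is also a braided tensor functor $\mathcal F_0^\zeta\to\mathcal B^\zeta$. Zesting $\mathcal F_0$ affects only the second factor, so $\mathcal F_0^\zeta=\mathcal F$ by (3.2). ∎

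Call a subgroup $I\subset\operatorname{Inv}(\mathcal C)$ *isotropic* if its self-braidings are trivial. Its *condensation* $\mathcal C/\!\!/I$ is the category of modules over the regular algebra $\bigoplus_{x\in I}x$ in the centralizer $I'$. Equivalently, it is the category of local modules in $\mathcal C$.

Call a braided tensor functor a *quotient* if it sends simple objects to simple objects and reaches every simple object. Its *kernel* is the set of simple objects sent to $\mathbf 1$. If $I$ acts freely on simple objects, the free-module functor $I'\to\mathcal C/\!\!/I$ is a quotient, and its fibers on simple objects are the $I$-orbits.

**Lemma 6.** *A quotient $\mathcal C\to\mathcal D$ with kernel $I$ induces a braided equivalence $\mathcal C/\!\!/I\simeq\mathcal D$.*

*Proof.* The functor is faithful and preserves Frobenius–Perron dimensions. So $I$ is an isotropic group of transparent invertible objects.

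A surjective braided tensor functor is the free-module functor of the connected étale algebra obtained by applying its right adjoint to $\mathbf 1$ [10, §3]. By adjunction, the underlying object of this algebra is $\bigoplus_{x\in I}x$. It is the regular algebra, because symmetric $\Bbbk^\times$-valued 2-cocycles are coboundaries. ∎

Applied to $\Pi$, this shows that every braided zesting is a condensed fiber product:
$$\mathcal B^\zeta\simeq\mathcal F/\!\!/I,\qquad I=\{(-s)\boxtimes\Delta s:s\in S\}.\tag{6.1}$$

Next, for $X,Y$ of degrees $u,v$ lying over $a,b\in A$, we have
$$\beta^\zeta_{Y,X}\beta^\zeta_{X,Y}=M(u,v)\,\beta_{Y,X}\beta_{X,Y}\otimes1,\qquad M(u,v)=\mathbf j_a(v)\mathbf j_b(u)\,t_{b,a}t_{a,b}.$$
Applying the same identity in $\mathcal P^\zeta$ gives
$$M(u,v)=\langle(u,0),(v,0)\rangle=\frac{Q(u+v,\ell(a,b))}{\tau(u)\tau(v)}.\tag{6.2}$$

**Theorem 7.** *Let $\theta$ be a twist on $\mathcal B$, and let $\epsilon$ be the character $s\mapsto\theta_s/q(s)$ of $S$.*

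**(a)** *The restriction of $\theta$ to $\mathcal B_0$ always extends to a twist on $\mathcal B^\zeta$. Its extensions are exactly*
$$\theta^g_X=g(\pi|X|)\,\tau(|X|)\,\theta_X,\qquad\text{where}\quad g(a)g(b)=g(a+b)\,\epsilon(\ell(a,b)).$$

**(b)** *A twist zesting in the sense of [1], that is, a twist of the form $f(\pi|X|)\theta_X$, exists if and only if $\mathbf j_a|_K=1$ for all $a$.*

**(c)** *Suppose $\theta$ is ribbon, so that $\epsilon(s)=\dim s=\pm1$. Then $\theta^g$ is ribbon if and only if $g^2=1$. Such a $g$ exists if and only if $\dim s_i=1$ whenever $n_i$ is even.*

**(d)** *Suppose $\theta$ and $\theta^g$ are ribbon. Let $L$ be a framed oriented link with linking matrix $(L_{ij})$, colored by simple objects of degrees $v_i$. Its Reshetikhin–Turaev invariants satisfy*
$$\mathrm{RT}_{\mathcal B^\zeta}(L)=\mathrm{RT}_{\mathcal B}(L)\prod_ig(\pi v_i)^{1+L_{ii}}\,\tau(v_i)^{L_{ii}}\prod_{i<j}M(v_i,v_j)^{L_{ij}}.$$

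Thus a ribbon zesting in the sense of [1] exists exactly when the conditions in (b) and (c) both hold. Taking $L$ to be a Hopf link gives, in the conventions of [1],
$$S^\zeta_{X,Y}=g(a)g(b)\,M(u,v)^{-1}S_{X,Y}.$$

*Proof.* (a) Let $g:A\to\Bbbk^\times$ be any function, and put $\gamma(u,s)=g(\pi u)\epsilon(s)$. For $X$ of degree $u$, the balancing identity gives
$$\theta^g_{X\otimes s}=Q(u,s)\,\gamma(u,s)\,\theta_X\otimes1.\tag{6.3}$$
Applying this to $X\otimes Y$ and $\ell(a,b)$, and using (6.2), we get
$$\theta^g_{X\odot Y}=g(a+b)\,\epsilon(\ell(a,b))\,\tau(u)\tau(v)\,M(u,v)\;\theta_{X\otimes Y}\otimes1.$$
So $\theta^g$ is a twist exactly when $g$ satisfies the stated equation. Solutions exist because $\epsilon\circ\ell$ is a symmetric cocycle and $\Bbbk^\times$ is divisible. Two twists that agree on $\mathcal B_0$ differ by a character of $A$, so there are no other extensions.

(b) Such a twist has $f(0)=1$, so it occurs in (a). One therefore exists if and only if $\tau$ factors through $A$. Now use (3.3).

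(c) The equation for $g$ says that $\gamma$ is a character of $W$. Let $X$ be simple of degree $u$, and let $w=(u,0)$. The dual of $X$ in $\mathcal B^\zeta$ is $\Pi(X^*\boxtimes(-w))$. By (6.3), its twist is $g(\pi u)^{-2}\theta^g_X$. This proves the first claim.

A solution $g$ with values in $\{\pm1\}$ exists exactly when $[\epsilon\circ\ell]$ vanishes in $\operatorname{Ext}(A,\{\pm1\})$. The coordinates of this class are the signs $\epsilon(s_i)$ for even $n_i$.

(d) Give $\mathcal C(W,Q)$ the ribbon twist $Q\gamma$. By (6.3), $\Pi$ is a ribbon functor. So $\mathrm{RT}_{\mathcal B^\zeta}(L)$ is $\mathrm{RT}_{\mathcal B}(L)$ times the invariant of $L$ colored by the objects $(v_i,0)$ of $\mathcal C(W,Q)$.

In that category, a crossing change between colors $w$ and $w'$ multiplies the invariant by $\langle w,w'\rangle^{\pm1}$. An $m$-framed unknot has invariant $\gamma(w)^{1+m}Q(w)^m$. These two rules give the formula. ∎

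## 7. Müger center and Witt class

Now let $\mathcal B$ be non-degenerate. Then $\chi:G\times U\to\Bbbk^\times$ is a perfect pairing, and the centralizer of $\mathcal B_{\rm ad}$ is $\mathcal B_{\rm pt}$ [9, §8.22].

On $G\oplus W$ consider the quadratic form
$$N(x,w)=Q(w)\,\chi(x,pw)\,q(x)^{-1}.$$
By (3.1), it is invariant under translation by $D=\{(-s,\Delta s):s\in S\}$. So it descends to $V=(G\oplus W)/D$, a group of order $|U|^2$.

Both $G\oplus K$ and $W$ embed in $V$. The subgroup $K$ is isotropic, and pairing with $G$ realizes every character of $K$. Therefore
$$H=K^\perp/K$$
has order $|A|^2$ and inherits the form $N$. The group $\Lambda=\{x\in G:\chi(x,K)=1\}\cong\widehat A$ embeds in $H$.

**Theorem 8.** *Let $\zeta$ be any braided zesting of a non-degenerate category $\mathcal B$.*

**(a)** *There is a braided equivalence*
$$\mathcal B^\zeta\simeq\big(\mathcal B\boxtimes\mathcal C(H,N)\big)/\!\!/\{(-x)\boxtimes x:x\in\Lambda\}.$$

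**(b)** *The Müger center of $\mathcal B^\zeta$ is equivalent to $\mathcal C(\operatorname{rad}H,N)$. Its simple objects are the $x\in G$ with $\chi(x,v)M(\partial x,v)=1$ for all $v\in U$.*

**(c)** *If $\mathcal B^\zeta$ is non-degenerate, then $[\mathcal B^\zeta]=[\mathcal B]\,[\mathcal C(H,N)]$ in the Witt group.*

**(d)** *If $\theta$ and $\theta^g$ are ribbon, the Gauss sums $p^+=\sum_X\theta_X(\dim X)^2$ satisfy*
$$p^+(\mathcal B^\zeta)=p^+(\mathcal B)\cdot\frac1{|U|}\sum_{x\in G,\,u\in U}g(\pi u)\,\tau(u)\,\chi(x,u)\,\theta_x^{-1}.$$
*When $\mathcal B^\zeta$ is modular, the last factor is the ratio of the multiplicative central charges.*

*Proof.* (a) Let $\mathcal N=\mathcal B\boxtimes\mathcal C(V,N)$, which contains $\mathcal F$. The subgroup
$$\Gamma=\{(-x)\boxtimes(x,0):x\in G\}$$
is isotropic. The group $\Gamma\oplus K$ acts freely on simple objects, because $G\oplus K$ embeds in $V$.

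The double braiding of $(-x')\boxtimes(x',0)$ with $X\boxtimes(x,w)$ is $\chi(x',pw-\partial x-|X|)$. So $X\boxtimes(x,w)$ centralizes $\Gamma$ exactly when $|X|+\partial x=pw$.

It follows that $\mathcal F\subset\Gamma'$, and that every $\Gamma$-orbit of simple objects of $\Gamma'$ meets $\mathcal F$. Moreover $\Gamma\cap\mathcal F$ is the group $I$ of (6.1). Lemma 6 gives
$$\mathcal N/\!\!/\Gamma\simeq\mathcal F/\!\!/I\simeq\mathcal B^\zeta.$$

Let $\Gamma_0\subset\Gamma$ be the subgroup with $x\in\Lambda$. Then $\Gamma_0\oplus K$ is isotropic, and double braiding is a perfect pairing between $\Gamma/\Gamma_0$ and $K$.

Let $\mathcal R$ be the centralizer of $\Gamma\oplus K$. Because the pairing is perfect:

* every simple object of $\Gamma'$ can be moved into $\mathcal R$ by an element of $\Gamma$;
* every simple object of $(\Gamma_0\oplus K)'$ can be moved into $\mathcal R$ by an element of $K$;
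* $\mathcal R\cap\Gamma=\Gamma_0=\mathcal R\cap(\Gamma_0\oplus K)$.

Two more applications of Lemma 6 give
$$\mathcal N/\!\!/\Gamma\simeq\mathcal R/\!\!/\Gamma_0\simeq\mathcal N/\!\!/(\Gamma_0\oplus K).$$
By the same lemma, the last condensation can be done in two stages. Condensing $K$ first gives $\mathcal B\boxtimes\mathcal C(H,N)$, and (a) follows.

(b) Since $M(u,0)=1$, a transparent simple object of $\mathcal B^\zeta$ centralizes $\mathcal B_{\rm ad}$ in $\mathcal B$. It is therefore invertible, and the stated description follows. Call this group of objects $Z$.

Each element of $V$ has a unique representative $(x,(u,0))$. Its pairing with $(x',(v,0))$ is
$$M(u,v)\,\chi(x,v)\,\chi(x',u-\partial x).$$
So $x\mapsto(x,(\partial x,0))$ is a bijection $Z\to\operatorname{rad}V$. It takes $\odot$ to addition modulo $D$. It preserves the quadratic forms, which both equal $\tau(\partial x)q(x)$.

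Finally, $K^{\perp\perp}=K+\operatorname{rad}V$ and $K\cap\operatorname{rad}V=0$. Hence $\operatorname{rad}H\cong\operatorname{rad}V$.

(c) By (b), $H$ is non-degenerate. Passing to local modules over a connected étale algebra preserves the Witt class [10, Proposition 5.4]. Now apply (a).

(d) By Theorem 7(d), the numbers $(\dim X)^2$ are unchanged. The identity $\theta_{x^*\otimes X}=\theta_x\theta_X\chi(x,|X|)^{-1}$ gives
$$\sum_X\chi(x,|X|)^{-1}\theta_X(\dim X)^2=\theta_x^{-1}p^+(\mathcal B).$$
Multiply by $|U|^{-1}g(\pi u)\tau(u)\chi(x,u)$ and sum over $x$ and $u$. By orthogonality of characters, the left side becomes $p^+(\mathcal B^\zeta)$. ∎

## 8. Examples

**Twist and ribbon zestings can fail to exist.** Let $\mathcal B$ be the toric code, with bosons $e,m$ and fermion $f$. Grade it by $\mathbb Z/2$ with $\mathcal B_0=\langle f\rangle$. Then $K=S=\{0,f\}$, and we take $u_1=e$.

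* Take $s_1=0$ and $\psi_1(f)=-1$. Conditions (C1) and (C3) hold. By Theorem 7(b), the resulting braided zestings admit no twist zesting.
* Take $s_1=f$ and $\psi_1=1$. The conditions hold because $q(f)\chi(f,e)=1$. Give $\mathcal B$ a spherical structure with $\dim f=-1$. By Theorem 7, twist zestings exist, but no ribbon twist on $\mathcal B^\zeta$ agrees with $\theta$ on $\mathcal B_0$.

So both questions in [1, Remark 5.3] have negative answers, even for modular $\mathcal B$.

**All gradings of $SU(N)_\kappa$.** Here $U=G=\mathbb Z/N$. By [1, §6.3],
$$\partial m=m\kappa,\qquad\chi(m,u)=e^{-2\pi imu/N},\qquad q(m)=e^{\pi i\kappa m(N-m)/N}.$$
Let $A=\mathbb Z/n$ with $1<n\mid N$, and let $s_1=m$, where $n\mid m\kappa$. Write $\psi_1(k)=e^{-2\pi iyk/N}$.

By Theorem 2, the number of equivalence classes of braided zestings with such a cocycle is $n\gcd(2,n)$ times the number of $y\in\mathbb Z/(N/n)$ satisfying
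$$ny\equiv m\pmod{N/n}$$
and, if $n$ is even,
$$(m-ny)(n+m\kappa)\equiv\kappa mN\pmod{2N}.$$

For $n=N$, summing over $m$ recovers the counts $9$, $32$ and $16$ found in [1] for $SU(3)_3$, $SU(4)_4$ and $SU(4)_2$. The formula also recovers the non-existence result of [1] for $SU(4)_4$ with $n=2$, $m=1$.

For $SU(8)_3$ with $n=2$, $m=2$, it gives eight zestings. Both representatives $m=2,6$ of this extension class have $q(m)=i$, so neither centralizes $\mathcal B_0$. These zestings lie outside the $\mathbf j=1$ theory for this grading.
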